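\documentclass[10pt,conference,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bar\alpha}
\newcommand{\Ekn}{E_{\mathrm{kn}}}
\newcommand{\Eun}{E_{\mathrm{un}}}
\newcommand{\Ead}{E_{\mathrm{ad}}}
\newcommand{\Ecc}{E_{\mathrm{cc}}}
\newcommand{\Esp}{E_{\mathrm{sp}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\allowdisplaybreaks[3]

\begin{document}

\title{The Reliability of Searching with\\ Measurement Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A target travels around a circle at a constant velocity, and an agent looks for it by probing sets, with noise that grows with the size of the set. Kaspi, Shayevitz and Javidi gave the maximal rate of non-adaptive search together with a random coding error exponent. We study the optimal exponent. For a known velocity, we determine it above a critical rate and in the limit of zero rate. For an unknown velocity, we show that trajectories that meet periodically put a ceiling on the exponent, which can lie below the exponent stated earlier. We compute this ceiling for every noise function and show that it is the exact zero-rate exponent. For constant noise it equals $3/7$ of the Bhattacharyya distance, and for crossover probabilities of at least $0.28$ we obtain the entire reliability function. Finally, for adaptive search with an unknown velocity, we determine the optimal exponent at every rate and for every noise function.
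\end{abstract}

\section{Introduction}
Imagine a target that starts somewhere on a circle of unit circumference and moves at a constant velocity. At each time step an agent chooses a set and is told whether the target is in it. The answer passes through a Binary Symmetric Channel (BSC) whose crossover probability $p[q]$ grows with the size $q$ of the set. After $N$ steps the agent should know the position and the velocity to within $e^{-NR}$, except with probability $e^{-NE}$. We ask for the largest \textit{reliability} $E$ that is possible at a given \textit{targeting rate} $R$.

This model is due to Kaspi, Shayevitz and Javidi \cite{KSJ14}. Their main theorem states that the maximal non-adaptive rate is
\begin{equation*}
C=\max_{q\le 1/2} I(q,p[q])
\end{equation*}
for a known velocity, and $C/2$ for an unknown one. It also states that Gallager's exponents $E_r(R,q^*)$ and $E_r(2R,q^*)$ are achievable in the two cases, where $q^*$ attains the maximum. No converse is given for these exponents. For adaptive search with a known velocity they obtain the optimal tradeoff, which is Burnashev's \cite{Burnashev} for the least noisy channel. The journal version \cite{KSJ18} treats more general channels, and for an unknown velocity it gives rate bounds that meet as the maximal speed tends to zero. Later work has provided second-order asymptotics at a fixed error probability for non-adaptive search, with stationary \cite{ZH21} and moving \cite{ZH22,Sun25} targets, and simple optimal adaptive schemes for a stationary target \cite{CJ}. To our knowledge, the optimal non-adaptive exponent under measurement dependent noise has not been determined, nor has any optimal exponent for an unknown velocity.

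We make three contributions:
\begin{itemize}
\item For a known velocity, we prove a sphere packing bound and attain it above a critical rate. Our achievable exponent exceeds that of \cite{KSJ14} at every rate whenever $q^*<\frac12$. The difficulty in the converse is that the query sizes constrain the codewords only on average.
\item For an unknown velocity, the loss is more than a factor of two in rate. Two targets whose velocities differ by $\frac12$ or $\frac13$ may meet at every second or third step. We find the exact ceiling that this \textit{aliasing} puts on the reliability. For constant noise $p\ge0.28$, the reliability at every rate is
\begin{equation*}
\min\Big\{\tfrac37\log\tfrac{1}{2\sqrt{p(1-p)}},\;E_r(2R,\tfrac12)\Big\}.
\end{equation*}
In particular, the unknown velocity exponent of \cite{KSJ14} needs to be corrected at low rates.
\item For adaptive search with an unknown velocity, we determine the whole rate-reliability tradeoff.
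\end{itemize}
The non-adaptive problem is not settled at all rates. Section~\ref{sec:conc} lists the cases that remain open.

\section{Preliminaries}
\subsection{Notations}
Logarithms are natural. The circle is $\T=\mathbb{R}/\Z$, and $\|x\|$ is the distance from $x$ to the nearest integer. We use $|S|$ for both Lebesgue measure and cardinality, and $x^+=\max\{x,0\}$. The mutual information of a channel $V$ with input $\mathrm{Bern}(q)$ is $I(q,V)$, or $I(q,p)$ if $V$ is a BSC$(p)$. We put $C(p)=I(\frac12,p)$ and $C_1(p)=(1-2p)\log\frac{1-p}{p}$.

Let $W_q$ be the BSC$(p[q])$, and let
\begin{equation*}
d(q)=-\log\Big(2\sqrt{p[q](1-p[q])}\Big)
\end{equation*}
be its Bhattacharyya distance. Gallager's exponent \cite{Gallager} for $W_q$ with input $\mathrm{Bern}(q)$ is $E_r(R,q)=\max_{0\le\rho\le1}[E_0(\rho,q)-\rho R]$. The constant composition counterpart of $E_0$ is
\begin{equation*}
F(\rho,q)=\min_V\,\big[D(V\|W_q\,|\,q)+\rho I(q,V)\big],
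\end{equation*}
where the divergence is averaged over the input $\mathrm{Bern}(q)$. We define
\begin{equation*}
\Ecc(R)=\max_{0\le\rho\le1}\,\max_{q\le 1/2}\,[F(\rho,q)-\rho R],\qquad
\Esp(R)=\sup_{\rho\ge0}\,\max_{q\le 1/2}\,[F(\rho,q)-\rho R].
\end{equation*}

\subsection{Setup}
A \textit{trajectory} is a pair $u=(w_0,v)\in\T^2$, and its position at time $n$ is $u_n=w_0+nv$. At time $n\ge1$ the agent chooses a measurable set $S_n\subset\T$ with $|S_n|\le\frac12$, possibly at random. It observes the output $Y_n$ of a BSC$(p[|S_n|])$ with input $X_n(u)=\ind(u_n\in S_n)$. A \textit{noise function} is a continuous non-decreasing map $p:[0,\frac12]\to(0,\frac12)$. Thus, as in \cite{KSJ18}, noiseless queries are excluded.

A strategy stops at a time $\tau$ and estimates $u_\tau$ and $v$. It has resolution $\delta$ and error probability $\eps$ if, for every $u$, both estimates are within cyclic distance $\delta$ of the truth with probability at least $1-\eps$. It is \textit{non-adaptive} if $\tau$ is fixed and the queries do not depend on the observations. A reliability $E$ is achievable at rate $R$ if, for arbitrarily large $N$, some strategy has $\sup_u\E_u(\tau)\le N$, resolution $e^{-NR}$ and error probability $e^{-NE}$. The supremum of such $E$ over non-adaptive strategies is denoted by $\Ekn(R)$ for a known velocity (which we may take to be zero), and by $\Eun(R)$ for an unknown velocity. Over adaptive strategies with an unknown velocity it is denoted by $\Ead(R)$.

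For non-adaptive search we may work with deterministic strategies and with the error averaged over a uniform $u$. Indeed, any randomized strategy has a realization whose average error is at most $\eps$. Conversely, shifting the queries along a uniformly random trajectory turns an average error into a worst case error; this is the dither of \cite{KSJ14}. For fixed queries, let $P_u$ be the law of $Y^N$ under $u$. The Bhattacharyya distance between $P_u$ and $P_{u'}$ is
\begin{equation*}
B(u,u')=\sum_{n=1}^N d(|S_n|)\,\ind\big(X_n(u)\ne X_n(u')\big).
\end{equation*}

\section{Non-adaptive strategies}
We begin with the two main results.

\begin{theorem}[Known velocity]\label{thm:known}
For every noise function and $0<R<C$,
\begin{equation*}
\Ecc(R)\le \Ekn(R)\le \Esp(R).
\end{equation*}
The two bounds coincide on an interval $[R_c,C)$ with $R_c\le\max_qF(1,q)<C$. If $q^*<\frac12$, then $\Ecc(R)>E_r(R,q^*)$ for all $R<C$. Moreover, $\Ekn(0^+)=\max_{q\le1/2}2q(1-q)d(q)$.
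\end{theorem}

Let $\psi$ be the piecewise linear function with nodes $\psi(k/6)=k(6-k)/21$. On $[0,\frac12]$ it is given by
\begin{equation*}
\psi(q)=\tfrac17\min\big\{10q,\;6q+\tfrac23,\;2q+2\big\}.
\end{equation*}
For a distribution $\mu$ of $q\in[0,\frac12]$, put
\begin{equation*}
A(\mu)=\min\big\{\E_\mu[q\,d(q)],\;\E_\mu[\psi(q)d(q)]\big\},\qquad A=\max_\mu A(\mu).
\end{equation*}
By the minimax theorem, $A=\min_{0\le\lambda\le1}\max_q\,(\lambda q+(1-\lambda)\psi(q))\,d(q)$.

\begin{theorem}[Unknown velocity]\label{thm:unknown}
Let $0<R<C/2$.

(a) For every noise function, $\Eun(0^+)=A$. More precisely,
\begin{align}
\Eun(R)&\le\min\{A,\;\Esp(2R)\},\label{eq:upper}\\
\Eun(R)&\ge A-2R-d(0)\sqrt{2R},\label{eq:low}\\
\Eun(R)&\ge\min\big\{(1-e^{-d(q)})\min\{q,\psi(q)\},\;E_r(2R,q)\big\}\quad\text{for all }0<q\le\tfrac12.\label{eq:rc}
\end{align}

(b) Suppose that $\psi(q)d(q)$ is largest at $q=\frac12$, and put $d=d(\frac12)$. Then $\Eun(R)=\frac37d$ whenever $2R+d\sqrt{2R}\le\frac{d}{14}$ or $E_r(2R,\frac12)\ge\frac37d$.

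(c) If $p[\cdot]\equiv p$ is constant, then for $2R\ge R_c$,
\begin{equation}\label{eq:all}
\Eun(R)=\min\{\tfrac37d,\;E_r(2R,\tfrac12)\}.
\end{equation}
If also $p\ge0.28$, then \eqref{eq:all} holds at all rates.
\end{theorem}

\begin{remark}
Since $q(1-q)\le\min\{q,\psi(q)\}$ and $\psi(q)\le\frac67\cdot2q(1-q)$, we have
$\frac12\Ekn(0^+)\le\Eun(0^+)\le\frac67\Ekn(0^+)$.
The natural guess $\Eun(R)=\Ekn(2R)$ therefore fails at low rates for every noise function. Note also that $\psi$ has slope at least $\frac27$ on $[0,\frac12]$, so part (b) covers all noise functions that increase slowly enough.
\end{remark}

\begin{remark}
For constant $p\ge0.1$ we have $d<\frac47$, so $E_r(0,\frac12)=\frac d2-\log\cosh\frac d2\ge\frac d2-\frac{d^2}8>\frac37d=A$. For the example $p[q]=0.1+0.7q$ of \cite{KSJ14}, numerical evaluation gives $E_r(0,q^*)\approx0.050$ and $A\approx0.032$. In these cases $E_r(2R,q^*)$ is not achievable at low rates. The reason is that Lemma~1 of \cite{KSJ14}, by which trajectories that meet twice are close, does not hold once they can wrap around the circle. By \eqref{eq:rc}, that exponent remains achievable near $C/2$.
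\end{remark}

\subsection{Proof of Converse}
\subsubsection{Sphere packing}
The usual reduction to a constant composition subcode is not enough here. A subcode need not have the column weights $|S_n|$ that determine the channels, so different parts of the circle might profit from different queries. We rule this out by assigning costs to the inputs of each query that work for all tilting parameters at once.

Fix a BSC$(p)$. Label its inputs by $+$ (miss) and $-$ (hit), and its outputs by $\pm1$. The distribution $Q_t(y)=e^{ty}/(2\cosh t)$ has mean $\tanh t$ and variance $s(t)=1/\cosh^2t$, and the rows of the channel are $Q_{\pm L}$ with $L=\frac12\log\frac{1-p}p$. For $0<\alpha<1$ put $\ba=1-\alpha$, $t_\pm=\pm\alpha L+\ba\theta$ and
\begin{equation}\label{eq:g}
g_\pm(\alpha,\theta)=-\log\sum_yQ_{\pm L}(y)^\alpha Q_\theta(y)^{\ba}
=\alpha\log\cosh L+\ba\log\cosh\theta-\log\cosh t_\pm .
\end{equation}
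This is the minimum over $V$ of $\alpha D(V\|Q_{\pm L})+\ba D(V\|Q_\theta)$, attained at $V=Q_{t_\pm}$.

\begin{lemma}\label{lem:concave}
Given $c_+,c_->0$, there is a unique $\theta(\alpha)\in(-L,L)$ at which $g_+/c_+=g_-/c_-$. It is smooth in $\alpha$ and satisfies $|\theta'|\le2L/\ba$. The common value $\Psi(\alpha)$ of the two ratios is concave.
\end{lemma}
\begin{proof}
Let $D_\pm=D(Q_{t_\pm}\|Q_{\pm L})$, $I_\pm=D(Q_{t_\pm}\|Q_\theta)$ and $m_\pm=|\tanh t_\pm-\tanh\theta|$. For $|\theta|<L$,
\begin{equation*}
g_\pm=\alpha D_\pm+\ba I_\pm,\qquad \partial_\alpha g_\pm=D_\pm-I_\pm,\qquad \partial_\theta g_\pm=\mp\ba m_\pm .
\end{equation*}
Hence $g_+/g_-$ decreases from $\infty$ to $0$ on $(-L,L)$ with a nonzero derivative, and $\theta(\alpha)$ is well defined and smooth. Differentiating $\log(g_+/g_-)$ along it gives
\begin{equation*}
z:=\ba\theta'=\frac{D_+I_--D_-I_+}{m_+g_-+m_-g_+}.
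\end{equation*}
Now differentiate \eqref{eq:g} twice along $\theta(\alpha)$, and add the equations for $+$ and $-$ with weights $m_-$ and $m_+$. The terms containing $t_+''=t_-''$ cancel, leaving
\begin{equation*}
(m_-c_++m_+c_-)\Psi''=(m_++m_-)\frac{s(\theta)z^2}{\ba}-m_-s(t_+)(t_+')^2-m_+s(t_-)(t_-')^2 .
\end{equation*}
If $z=0$ we are done, and otherwise we may assume $z>0$ by symmetry. Put $\ell=L-\theta$, $x=m_+/m_-$ and $\kappa=\cosh t_+/\cosh\theta$. Since $t_+'=\ell+z$, concavity follows from
\begin{equation}\label{eq:need}
(1+\ell/z)^2\ge(1+x)\kappa^2/\ba .
\end{equation}
To prove this, use $g_-\ge\ba I_-$ and $g_+\ge\alpha D_+$ to get
\begin{equation*}
\frac1z\ge\frac{\ba m_+}{D_+}+\frac{\alpha m_-}{I_-}.
\end{equation*}
Bounding a divergence by its symmetrization gives $D_+\le\ba\ell(\tanh L-\tanh t_+)$ and $I_-\le2\alpha Lm_-$. The latter shows that $z\le2L$. The $\chi^2$ bound gives $I_-\le m_-^2/s(\theta)$. Therefore $1+\ell/z\ge a+bx$, where
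\begin{equation*}
a=\frac{\tanh L-\tanh\theta}{\tanh L-\tanh t_+}=\kappa\,\frac{\sinh\ell}{\sinh\ba\ell},\qquad
b=\frac{\alpha\ell\, s(\theta)}{m_+}=\kappa\,\frac{\alpha\ell}{\sinh\alpha\ell}.
\end{equation*}
Finally, $a\ge\kappa/\ba$ and $ab=\kappa^2\alpha\ell(\coth\alpha\ell+\coth\ba\ell)\ge\kappa^2/\ba$. Since $(a+bx)^2\ge a^2+abx$, this proves \eqref{eq:need}.
\end{proof}

\begin{lemma}\label{lem:cost}
Let $R_0,E>0$ satisfy $E\ge\Esp(R_0)$, and put $l(\alpha)=\alpha E+\ba R_0$. For each $0<q\le\frac12$ there are $c_\pm>0$ with $(1-q)c_++qc_-\le1$ such that, for the channel $W_q$ and all $\alpha$,
$g_\pm(\alpha,\theta(\alpha))\le c_\pm\, l(\alpha)$.
\end{lemma}
\begin{proof}
Since $I(q,V)=\min_QD(V\|Q\,|\,q)$, we have
\begin{equation}\label{eq:G}
G(\alpha):=\min_\theta\,[(1-q)g_++qg_-]=\alpha F(\ba/\alpha,q)\le l(\alpha).
\end{equation}
The minimizer lies in $(-L,L)$, and it is unique by strict convexity in $Q_\theta$. Thus $G$ is differentiable. It is also positive and vanishes at both ends of $(0,1)$. So $G/l$ attains its maximum $\phi\le1$ at an interior point $\alpha_0$, with a minimizer $\theta_0$. Take $c_\pm=g_\pm(\alpha_0,\theta_0)/l(\alpha_0)$, so that $(1-q)c_++qc_-=\phi$. Both $\phi\Psi$ and $\phi l$ lie above $G$ and touch it at $\alpha_0$. Hence $l$ is tangent to $\Psi$, and $\Psi\le l$ by Lemma~\ref{lem:concave}.
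\end{proof}

The rest adapts the tilting argument of Shannon, Gallager and Berlekamp \cite{SGB} and Augustin's averaging over $\alpha$ (see \cite{Nak}). Let $j=1$ for a known velocity and $j=2$ for an unknown one. Fix a strategy of rate $R$, and take $R_0<jR$ and $E$ as in Lemma~\ref{lem:cost}. Queries of size zero may be discarded. Apply the lemma to each remaining query, obtaining costs and a function $\theta_n(\alpha)$. The total cost of the inputs $X_n(u)$ has mean at most $N$ over $u$. It is therefore at most $N+1$ on a set $\Omega$ of measure at least $1/(N+1)$.

Let $\Pi_\alpha=\prod_nQ_{\theta_n(\alpha)}$. For $u\in\Omega$, the product measure $V$ proportional to $P_u^\alpha\Pi_\alpha^{\ba}$ satisfies $\alpha D(V\|P_u)+\ba D(V\|\Pi_\alpha)\le(N+1)l(\alpha)$. So each $\alpha\in[\frac1N,1-\frac1N]$ satisfies at least one of
\begin{equation*}
D(V\|P_u)\le(N+1)E,\qquad D(V\|\Pi_\alpha)\le(N+1)R_0 .
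\end{equation*}
For large $N$, the first holds at the right endpoint and the second at the left one, since the divergence in question is $O(1/N)$ there. Both conditions are closed, so some $\alpha=\alpha(u)$ satisfies both.

Let $\Pi$ be the uniform mixture of the $\Pi_\alpha$ over the multiples of $N^{-2}$ in this interval. As $|\theta_n'|=O(N)$, we have $\Pi_\alpha\le O(N^2)\Pi$ throughout the interval. By Chebyshev's inequality, a set of $V$-probability at least $\frac34$ satisfies
\begin{equation*}
V\le e^{NE+N^{2/3}}P_u\quad\text{and}\quad V\le e^{NR_0+N^{2/3}}\Pi .
\end{equation*}
Let $\mathcal{D}_u$ be the set of outputs whose estimate is correct for $u$. Then $\int\Pi(\mathcal{D}_u)\,du\le(2\delta)^j$, so $\Pi(\mathcal{D}_u)\le8(N+1)e^{-jNR}$ on at least half of $\Omega$. For these $u$, the part of the above set inside $\mathcal{D}_u$ has vanishing $V$-probability, and so $P_u(\mathcal{D}_u^c)\ge\frac12e^{-NE-N^{2/3}}$. The reliability is thus at most $E$. The function $\Esp$ is finite and convex, hence continuous on $(0,\infty)$. Letting $R_0\uparrow jR$ gives the bound $\Esp(jR)$.

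\subsubsection{Aliasing}
Fix a nonzero $\Delta\in\T^2$ with rational coordinates. For small $\delta$, no estimate is correct for both $u$ and $u'=u+\Delta$. The two error probabilities therefore add up to at least
\begin{equation*}
\sum_y\min\{P_u(y),P_{u'}(y)\}=e^{-B(u,u')}\,\E_V\Big[e^{-\frac12|\log(P_u/P_{u'})|}\Big]\ge e^{-B(u,u')-O(\sqrt N)}.
\end{equation*}
Here $V$ is proportional to $\sqrt{P_uP_{u'}}$. The last step is Jensen's inequality, since under $V$ the log-likelihood ratio is a sum of bounded independent terms of mean zero. Put $f_S(t)=|S\triangle(S+t)|$. Averaging over $u$ and using Jensen's inequality again,
\begin{equation}\label{eq:alias}
\log\frac1\eps\le\sum_{n=1}^Nd(|S_n|)f_{S_n}(\Delta_n)+O(\sqrt N).
\end{equation}
We will average \eqref{eq:alias} over finitely many $\Delta$. Let $|S|=q$, and let $K$ count the points $x+i/k$, $0\le i<k$, that lie in $S$, for a uniform $x$. Then $\E K=kq$, and counting ordered pairs gives
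\begin{equation}\label{eq:count}
\sum_{i=1}^{k-1}f_S(i/k)=\frac2k\,\E[K(k-K)].
\end{equation}

For a known velocity, average over $\Delta=(i/k,0)$ with $0<i<k$. By \eqref{eq:count}, the mean of $f_S(\Delta_n)$ is at most $\frac k{k-1}\cdot2q(1-q)$. As $k$ is arbitrary, we obtain the Plotkin-type bound $\Ekn(R)\le\max_q2q(1-q)d(q)$.

For an unknown velocity, consider three choices of $\Delta$:
\begin{itemize}
\item $\Delta=(a,\frac12)$ with $a$ uniform on $\{0,\frac12\}$. At every $n$, the mean of $f_S(\Delta_n)$ is $\frac12f_S(\frac12)$.
\item $\Delta=(a,\frac13)$ with $a$ uniform on $\{0,\frac13,\frac23\}$. The mean is $\frac23f_S(\frac13)$.
\item $\Delta=(\frac16,0)$, which gives $f_S(\frac16)$.
\end{itemize}
The first choice gives at most $q$. Mixing the three with weights $\frac27,\frac37,\frac27$ gives
\begin{equation*}
\frac17\sum_{i=1}^5f_S(i/6)=\frac{\E[K(6-K)]}{21}=\E[\psi(K/6)]\le\psi(q),
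\end{equation*}
by concavity of $\psi$. Hence $\log\frac1\eps\le NA(\mu)+O(\sqrt N)$, where $\mu$ is the empirical distribution of the query sizes. This completes the proof of \eqref{eq:upper}.

\subsubsection{Reduction to a code}
Let $m=\lfloor1/(3\delta)\rfloor$, and restrict both coordinates of $u$ to multiples of $1/m$. Then $(u_\tau,v)$ lies in the same lattice, so a correct estimate identifies $u$. Every strategy of rate $R$ thus yields a channel code with $e^{2NR+O(1)}$ messages and no larger error probability. In particular, for constant noise $\Eun(R)$ is at most the reliability function of the BSC$(p)$ at rate $2R$.

\subsection{Proof of Achievability}
\subsubsection{Known velocity}
Fix $0<q<\frac12$; the case $q=\frac12$ follows by continuity. Cut the circle into $\lceil1/\delta\rceil$ equal cells, and give each an independent uniformly random word of length $N$ and weight $\lfloor qN\rfloor$. Let $S_n$ consist of the cells whose $n$th bit is one. With probability $1-o(1)$ all query sizes are within $2/N$ of $q$. In that case, replacing the true channels by $W_q$ changes each output probability by a factor $e^{o(N)}$.

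Over $W_q$, this ensemble has error exponent at least $\min_V[D(V\|W_q\,|\,q)+(I(q,V)-R)^+]$, by the constant composition random coding bound \cite{CK}. This is at least $F(\rho,q)-\rho R$ for $0\le\rho\le1$, so $\Ekn\ge\Ecc$. Also, by Hoeffding's inequality for sampling without replacement, with probability $1-o(1)$ all Hamming distances are at least $N(2q(1-q)-2\sqrt R)$. The union bound then gives the stated value of $\Ekn(0^+)$.

It remains to compare the exponents. For $\rho\ge1$ we have $F(\rho,q)\le\rho F(1,q)$, so $\Esp=\Ecc$ once $R\ge\max_qF(1,q)$. Equality at one rate persists at higher rates, because the lines with $\rho\ge1$ fall at least as fast as the others. Moving $V$ away from $W_q$ can reduce $I(q,V)$ to first order at a second-order cost in divergence, so $\max_qF(1,q)<C$. Finally, with $\alpha=1/(1+\rho)$, H\"older's inequality gives
\begin{equation*}
\alpha E_0(\rho,q)=\min_\theta\,-\log\big[(1-q)e^{-g_+}+qe^{-g_-}\big].
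\end{equation*}
For $0<q<\frac12$ the minimizer in \eqref{eq:G} is nonzero, so $g_+\ne g_-$ there. Jensen's inequality is then strict, and $E_0(\rho,q)<F(\rho,q)$ for all $\rho>0$. Theorem~\ref{thm:known} follows.

\subsubsection{A pattern that resists aliasing}
The converse used only a few differences $\Delta$. We now show that all others can be handled at no further cost. Fix $\mu$, and put
\begin{equation*}
\Gamma_\infty=\E_\mu[2q(1-q)d(q)]\ge\tfrac76A(\mu).
\end{equation*}

\begin{lemma}\label{lem:pattern}
There is a random pair $(q,\xi)$, with $q\sim\mu$ and $\xi\in\{0,1\}^{\Z_{30}}$ of weight at most $15$, with the following properties. Given $q$, the law of $\xi$ is shift invariant and $\xi_0$ has mean $q$. The function $\Gamma(i)=\E[d(q)\ind(\xi_0\ne\xi_i)]$ has average at least $A(\mu)$ over every coset of a subgroup of $\Z_{30}$, except for the coset $\{0\}$.
\end{lemma}
\begin{proof}
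We first work on $\Z_6$. Given $q$, draw $K\in\{\lfloor6q\rfloor,\lceil6q\rceil\}$ with mean $6q$, and let $m_k=\E[d(q)\ind(K=k)]$. Then
\begin{equation}\label{eq:Am}
A(\mu)=\min\Big\{\frac{m_1+2m_2+3m_3}6,\;\frac{5m_1+8m_2+9m_3}{21}\Big\}.
\end{equation}
For a cyclic word of length six, let $f_i$ be the fraction of places in which it differs from its shift by $i$. We use the following words:
\begin{equation*}
\begin{array}{c|ccc}
\text{word}&18f_1&12f_2&9f_3\\\hline
\mathsf a=100000&6&4&3\\
\mathsf b=110000&6&8&6\\
\mathsf c=101000&12&4&6\\
\mathsf d=111000&6&8&9\\
\mathsf e=101010&18&0&9\\
\mathsf f=110100&12&8&3
\end{array}
\end{equation*}
We claim that each mass $m_k$ can be spread over the words of weight $k$ so that all three column totals are at least $18A(\mu)$. The plane $3m_3=3m_1+2m_2$ cuts the nonnegative orthant into two cones, on each of which \eqref{eq:Am} is linear. So it suffices to check their extreme rays:
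\begin{equation*}
\begin{array}{c|ccccc}
(m_1,m_2,m_3)&(1,0,0)&(0,1,0)&(1,0,1)&(0,3,2)&(0,0,28)\\\hline
\text{words}&\mathsf a&\mathsf b&\mathsf a+\mathsf d&2\mathsf b+\mathsf c+2\mathsf d&21\mathsf d+\mathsf e+6\mathsf f\\
\text{least total}=18A(\mu)&3&6&12&36&216
\end{array}
\end{equation*}
Draw a word $\omega$ of weight $K$ in the resulting proportions, with $\omega=0$ if $K=0$. Then $\Gamma_6(i)=\E[d(q)f_i(\omega)]$ satisfies
\begin{equation*}
(\Gamma_6(0),\dots,\Gamma_6(5))\ge A(\mu)\cdot(0,1,\tfrac32,2,\tfrac32,1).
\end{equation*}

Identify $\Z_{30}$ with $\Z_6\times\Z_5$. Draw a uniformly random injection $\iota:\Z_5\to\Z_6$, and set $\xi_{(i,j)}=\omega_{i+\iota(j)}$. This pattern is shift invariant and has weight $5K$. Moreover,
\begin{equation*}
\Gamma(i,0)=\Gamma_6(i),\qquad \Gamma(i,j)=\tfrac15\sum_{i'\ne i}\Gamma_6(i')\quad(j\ne0).
\end{equation*}
Thus $\Gamma\ge A(\mu)$ at all nonzero elements, and $\Gamma\ge\frac k{k-1}A(\mu)$ at the elements of order $k=2,3,5$. A coset containing $0$ is a subgroup. If it is nontrivial, it contains $k-1$ elements of some prime order $k$, and their excess makes up for $\Gamma(0)=0$.
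\end{proof}

\subsubsection{The ensemble}
Let $\delta=e^{-NR}$ and take an integer $M\in[N^2/\delta,2N^2/\delta]$. The queries are drawn independently over time. At time $n$, draw $q_n\sim\mu$ and cut the circle into $30M$ equal cells, starting from a uniformly random point. Number the cells $jM+m$, with $0\le j<30$ and $0\le m<M$, and call $m$ the \textit{orbit} of the cell. Given $q_n$, draw independent patterns $\xi^{(m)}$ from Lemma~\ref{lem:pattern}. Cell $jM+m$ belongs to $S_n$ if $\xi^{(m)}_j=1$. Note that $|S_n|\le\frac12$ always.

We first pass to a finite problem. Let $\G\subset\T^2$ be the grid of spacing $1/(N^2M)$, so $|\G|=e^{2NR+o(N)}$. The grid point $\tilde u$ nearest to $u$ has $\|u_n-\tilde u_n\|\le1/(NM)$ for all $n\le N$. The position $\tilde u_n$ is this close to a cell boundary with probability $60/N$, independently over $n$. The probability that this happens more than $N/\sqrt{\log N}$ times is at most $2^N(60/N)^{N/\sqrt{\log N}}=o(1/|\G|)$. In addition, with probability $1-o(1)$ we have $||S_n|-q_n|\le1/N$ for all $n$.

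Hence, with probability $1-o(1)$, every $P_u$ is at most $e^{o(N)}$ times the output law of the word $X^N(\tilde u)$ over the channels $W_{q_n}$. We may therefore assume that $u$ is uniform on $\G$ and that the channels are $W_{q_n}$, and we use maximum likelihood decoding over $\G$. Call a difference $\Delta=(a,b)$ \textit{far} if $\max\{\|\Delta_N\|,\|b\|\}>\delta/2$. Only competitors $u+\Delta$ with a far $\Delta$ cause an error.

Two points at displacement $t$ fall in the same orbit with probability $\pi(t)=(1-M\|30t\|)^+$. In that case their indices $j$ differ by the integer $[30t]$ nearest to $30t$. Otherwise their bits are independent given $q_n$. So $\E B(u,u+\Delta)=\sum_n\gamma(\Delta_n)$, where
\begin{equation}\label{eq:gamma}
\gamma(t)=(1-\pi(t))\,\Gamma_\infty+\pi(t)\,\Gamma([30t]).
\end{equation}
Let $J=J(\Delta)=\{1\le n\le N:\pi(\Delta_n)>0\}$.

\begin{lemma}\label{lem:dist}
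Uniformly over far $\Delta$, we have $\sum_n\gamma(\Delta_n)\ge NA(\mu)-O(1)$. Only $\mathrm{poly}(N)$ differences $\Delta\in\G$ have $|J|\ge2$.
\end{lemma}
\begin{proof}
If $|J|\le1$, the sum is at least $(N-1)\Gamma_\infty$. Otherwise take $n_0<n_1$ in $J$. Then $\|30\Delta_{n_0}\|<1/M$ and $\|30(n_1-n_0)b\|<2/M$. Consequently
\begin{equation}\label{eq:struct}
\Delta_n=s+(n-n_0)r+\eta_n,
\end{equation}
where $30s$ is an integer, $30r$ is a fraction with reduced denominator $k<N$, and $\eta_n$ is a real affine function of $n$ with $|30\eta_n|<2N/M$ for $1\le n\le N$. There are $\mathrm{poly}(N)$ choices of $(n_0,s,r)$, and each fits $\mathrm{poly}(N)$ grid points. This proves the second claim.

If $k\nmid n-n_0$, then $\|30\Delta_n\|\ge1/N-2N/M$, so $n\notin J$. Along the times $n\equiv n_0\pmod k$, the sequence $\pi(\Delta_n)=(1-30M|\eta_n|)^+$ is unimodal, and $[30\Delta_n]$ runs periodically through a coset in $\Z_{30}$. If this coset is not $\{0\}$, then Lemma~\ref{lem:pattern} and summation by parts give
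\begin{equation*}
\sum_n\pi(\Delta_n)\big(\Gamma([30\Delta_n])-A(\mu)\big)\ge-O(1),
\end{equation*}
and the first claim follows from \eqref{eq:gamma}.

If the coset is $\{0\}$, then $s$ and $kr$ are integers. Since $30r$ has reduced denominator $k$, this forces $\gcd(k,30)=1$. The case $k=1$ is excluded because $\Delta$ is far. Thus $k\ge7$, and the sum is at least $(\frac67N-1)\Gamma_\infty\ge NA(\mu)-O(1)$.
\end{proof}

The distance $B(u,u')$ is a sum of $N$ independent terms in $[0,d(0)]$. Fix $R'>R$. By Hoeffding's inequality and a union bound over $\G^2$, with probability $1-o(1)$ all far pairs have $B\ge N(A(\mu)-d(0)\sqrt{2R'})-O(1)$. Each pairwise error probability is at most $e^{-B}$, and summing over $\G$ proves \eqref{eq:low}.

For \eqref{eq:rc}, let $\mu$ be concentrated at $q$. If $|J(\Delta)|\le1$, then the law of $X^N(u+\Delta)$ given $X^N(u)$ is at most $1/q$ times the i.i.d.\ $\mathrm{Bern}(q)$ law. Gallager's argument \cite[Sec.~5.6]{Gallager} needs only this pairwise property. So these competitors contribute at most $e^{-NE_r(2R,q)+o(N)}$ to the ensemble average error. Each of the $\mathrm{poly}(N)$ other far competitors contributes at most
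\begin{equation*}
\E\,e^{-B}=\prod_n\Big(1-(1-e^{-d(q)})\frac{\gamma(\Delta_n)}{d(q)}\Big)\le e^{-N(1-e^{-d(q)})\min\{q,\psi(q)\}+O(1)}.
\end{equation*}
This completes the proof of Theorem~\ref{thm:unknown}(a).

\subsubsection{Reaching the ceiling at positive rates}
In the ensemble above, the distance between aliases fluctuates too much over exponentially many $u$. For queries of size $\frac12$ we can remove this fluctuation.

\begin{lemma}\label{lem:flat}
For every noise function, with $d=d(\frac12)$,
\begin{equation*}
\Eun(R)\ge\min\Big\{\tfrac37d,\;\max\big\{E_r(2R,\tfrac12),\;\tfrac d2-2R-d\sqrt{2R}\big\}\Big\}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\mu$ be concentrated at $\frac12$. Then $A(\mu)=\frac37d$ and $\xi$ has weight $15$. Fix an integer $h\ge2$, put $H=(4h+4)\,h!$, and take $M$ divisible by $H^2$. Write each orbit in three digits,
\begin{equation*}
m=m_1M/H+m_2H+m_3,\qquad 0\le m_1,m_3<H,\quad 0\le m_2<M/H^2 .
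\end{equation*}
At each time, draw a single pattern $\xi$ and three tables $\sigma_1,\sigma_2,\sigma_3$ of independent fair bits, and set
\begin{equation*}
\xi^{(m)}_j=\xi_j\oplus\sigma_1(m_1)\oplus\sigma_2(m_2)\oplus\sigma_3(m_3).
\end{equation*}
Then $|S_n|=\frac12$. As in tabulation hashing \cite{CW}, two cells in different orbits receive independent fair bits. Hence the reduction to $\G$, formula \eqref{eq:gamma} and Lemma~\ref{lem:dist} remain valid. Call $\Delta$ \textit{resonant} if $|J|>N/h+1$.

For a non-resonant $\Delta$, all but $N/h+1$ bits of $X^N(u+\Delta)$ are i.i.d.\ fair and independent of $X^N(u)$. Gallager's argument bounds the total contribution of these competitors with exponent $E_r(2R,\frac12)-O(1/h)$. Alternatively, the Hoeffding argument used for \eqref{eq:low} gives the exponent $\frac d2-2R-d\sqrt{2R}-O(1/h)$.

Now let $\Delta$ be far and resonant, and consider \eqref{eq:struct}. The elements of $J$ are congruent modulo $k$, so $k<h$ and $k$ divides $H$. Two of them are more than $N/h$ apart, and $30M|\eta_n|<1$ at both. Hence $30M|\eta_n|\le2h+1$ for all $n\le N$. Modulo $M/H$, the numbers of the cells containing $u_n$ and $u_n+\Delta_n$ therefore differ by at most $2h+2$. Call time $n$ \textit{safe} for $u$ if the digit $m_3$ of $u_n$ lies in $[2h+2,H-2h-2)$, which has probability at least $1-1/h$. At a safe time the two cells have the same digit $m_2$, so $\sigma_2$ cancels when we compare their bits.

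For arbitrary $u,u'\in\G$, let $\chi_n(u,u')$ indicate that $n$ is safe for $u$ and that the bits of $u_n$ and $u_n'$ differ when $\sigma_2$ is omitted. For a far resonant pair, the Hamming distance is at least $\sum_n\chi_n$, and Lemma~\ref{lem:dist} gives $\sum_n\E\chi_n\ge N(\frac37-\frac1h)-O(1)$.

We show that these sums concentrate uniformly. The digits $(j,m_1)$ of $u_n$ record its place in a partition of $\T$ into $30H$ arcs. The digit $m_3$ records the place of $(30M/H)u_n$ in a partition into $H$ arcs. Given $N$ partitions into boundedly many arcs, trajectories can visit them in only $O(N^4)$ ways, because the endpoints define $O(N^2)$ lines in the unit square. So for every realization of the ensemble, the vector $(\chi_n(u,u'))_{n\le N}$ takes $O(N^{16})$ values. Symmetrization and the maximal inequality for finitely many Rademacher sums \cite[Ch.~3]{DL} give
\begin{equation*}
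\E\max_{u,u'\in\G}\Big|\sum_n(\chi_n-\E\chi_n)\Big|=O\big(\sqrt{N\log N}\big).
\end{equation*}
With probability $1-o(1)$, all far resonant pairs thus have Hamming distance at least $N(\frac37-\frac2h)$. There are only $\mathrm{poly}(N)$ resonant differences, so they contribute with exponent at least $d(\frac37-\frac2h)$. Now let $h\to\infty$.
\end{proof}

Under the hypothesis of Theorem~\ref{thm:unknown}(b) we have $A=\frac37d$, so (b) follows from \eqref{eq:upper} and Lemma~\ref{lem:flat}. For constant noise $\Ecc(\cdot)=E_r(\cdot,\frac12)$, so the first claim of (c) follows in the same way.

For the last claim we use a theorem of Barg and McGregor \cite{BM}. It states that for $0.046<p<\frac12$ (a range that they verify numerically), the reliability function of the BSC$(p)$ equals $E_r(\cdot,\frac12)$ at all rates from $R_1$ up to capacity. Here $R_1$ is the binary entropy of
\begin{equation*}
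\nu=\frac12-\frac{e^{-d/2}}{1+e^{-d}}\le\frac{d^2}{16}.
\end{equation*}
Together with the reduction to a code, this proves \eqref{eq:all} for $2R>R_1$. If $p\ge0.28$, then $d\le0.11$. Using $R_1\le\nu\log(e/\nu)$, we get for $2R\le R_1$ that
\begin{equation*}
E_r(2R,\tfrac12)\ge\frac d2-\frac{d^2}8-R_1\ge\frac d2-\frac{d^2}{16}\Big(3+2\log\frac4d\Big)\ge\frac37d .
\end{equation*}
The last step holds because $d(3+2\log\frac4d)$ is increasing on $(0,0.11]$ and is less than $1.13<\frac87$ at $0.11$. These rates are therefore covered by (b), and Theorem~\ref{thm:unknown} is proved.

\section{Adaptive strategies}
We now let the queries and the stopping time depend on the observations. For a known velocity, the optimal reliability is $C_1(p[0])(1-R/C(p[0]))$ \cite{KSJ14}. An unknown velocity doubles the rate in this formula and again adds a ceiling.

\begin{theorem}\label{thm:adaptive}
For every noise function, the maximal adaptive targeting rate for an unknown velocity is $\frac12C(p[0])$. At every smaller positive rate,
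\begin{equation*}
\Ead(R)=C_1(p[0])\,\min\Big\{\frac12,\;1-\frac{2R}{C(p[0])}\Big\}.
\end{equation*}
\end{theorem}
Throughout this section we write $p_0=p[0]$.

\subsection{Proof of Converse}
Every channel $W_q$ is a BSC$(p_0)$ followed by extra noise. The reduction to a code therefore yields a variable-length feedback code for the BSC$(p_0)$ with $e^{2NR+O(1)}$ messages, in which the extra noise and the agent's randomness are common randomness. For any $\eta>0$, Markov's inequality lets us fix this randomness so that the mean length is at most $(1+\eta)N$ and the error probability is $O(\eps/\eta)$. Burnashev's converse \cite{Burnashev} states that a code with $m\to\infty$ messages and error probability $\eps\to0$ has mean length at least
\begin{equation*}
(1-o(1))\Big(\frac{\log m}{C(p_0)}+\frac{\log(1/\eps)}{C_1(p_0)}\Big).
\end{equation*}
This gives the bound on the rate and the second term of the minimum.

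For the first term, compare $u$ with $u'=u+(\frac12,\frac12)$. The two positions agree at all odd times. By the chain rule, the divergence between the laws of the stopped transcripts is at most $C_1(p_0)\E_u(\tau)/2$. No estimate is correct for both trajectories, so by data processing this divergence is at least $(1-\eps)\log\frac1\eps-\log2$. Hence $\Ead(R)\le C_1(p_0)/2$.

\subsection{Search with Validation against Aliases}
As in \cite{KSJ14}, we zoom in, search, and validate in the manner of Yamamoto and Itoh \cite{YI}. Validation alone is not sufficient here, since an alias agrees with the estimate during up to half of it. We therefore design the search phase so that it also tests the aliases.

Fix $\beta\in(2R/C(p_0),1)$ and $\eta>0$. Put $\phi=\min\{\frac12,1-\beta\}$, $M=\lceil e^{NR}\rceil$ and $r=1/(MN^2)$. The search runs in rounds of $N$ steps, each with fresh randomness, until an estimate is accepted. Time is counted from the start of the current round.

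\textit{Phase 1.} Run a non-adaptive strategy from \eqref{eq:low}, of length $\lceil\sqrt N\rceil$ and a small fixed rate, to estimate $u$. Run it again with each query $S$ replaced by $\{x:Mx\in S\}$, which has the same size, to estimate $Mu$. With probability $1-o(1)$, both estimates are accurate to within $N^{-5}$ in both coordinates. Among the points $u^*$ for which $Mu^*$ equals the second estimate, take the one nearest to the first estimate. By shifting all later queries along $u^*$ we may assume $u^*=0$. If the phase succeeded, then $u$ is within $N^{-5}/M$ of $z/M$ for some \textit{candidate} $z$, by which we mean a pair of integers $(z_0,z')$ of absolute value at most $M/N^3$. In that case $\|u_n-z_n/M\|\le r$ throughout the round, where $z_n=z_0+nz'$.

\textit{Phase 2.} This phase occupies the set $T_2$ of remaining times up to $\beta N$. Let $b_i$ be the arc of length $1/M$ centered at $i/M$. For each $n\in T_2$ and $|i|\le2M/N^2$, draw a fair bit $\zeta_{n,i}$. Include $b_i$ in $S_n$ if $\zeta_{n,i}=1$, and include the opposite arc $b_i+\frac12$ otherwise. The codeword of a candidate $z$ is $x_n(z)=\zeta_{n,z_n}$. Let $\hat z$ be the candidate whose codeword is nearest to the observations.

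\textit{Phase 3.} At the remaining times $T_3$, probe the arc of radius $r$ around $\hat z_n/M$. Put $x_n(z)=1$ for $n\in T_3$.

\textit{Acceptance.} Let $T=T_2\cup T_3$. The \textit{test sets} of a candidate $z$ are $T_3$, the even times in $T$, the odd times in $T$, and the sets
\begin{equation*}
\{n\in T:\;n\not\equiv i\!\!\pmod k,\;\;x_n(z)=1\},\qquad 3\le k\le N,\quad 0\le i<k .
\end{equation*}
We accept the trajectory $\hat z/M$ if every test set $U$ of $\hat z$ has $|U|\ge\phi N-N^{2/3}$ and contains at most $p_0|U|+\eta N$ times with $Y_n\ne x_n(\hat z)$.

The query sizes on $T$ are deterministic and $O(N^{-2})$. So the noise bits on $T$ are independent of each other, of Phase 1 and of the bits $\zeta$, and have mean $p_0+o(1)$.

We first bound the duration. Suppose Phase 1 succeeds. Distinct candidates meet at most once, and $2R<\beta C(p_0)$, so the usual random coding argument shows that $\hat z$ is the true candidate with probability $1-o(1)$. Its test sets all have mean size at least $\phi N-O(\sqrt N)$, because
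\begin{equation*}
\tfrac23\big(\tfrac\beta2+1-\beta\big)=\tfrac23\cdot\tfrac12+\tfrac13(1-\beta)\ge\phi .
\end{equation*}
By Hoeffding's inequality, all $O(N^2)$ tests pass with probability $1-o(1)$. Thus $\E_u(\tau)=N(1+o(1))$ uniformly in $u$.

To bound the error in a round, condition on Phase 1, successful or not, and on the bits $\zeta$. For a set $U\subset T$, let $\mathcal F(U)$ be the event that $U$ contains at least $(1-p_0)|U|-\eta N-1$ channel flips. If $|U|\ge\phi N-N^{2/3}$, then Chernoff's bound with parameter $2\log\frac{1-p_0}{p_0}$ gives
\begin{equation}\label{eq:flip}
\Pr(\mathcal F(U))\le e^{-N(\phi C_1(p_0)-O(\eta)-o(1))}.
\end{equation}
Let $z$ be a candidate whose acceptance would be an error, and put $\Delta=u-z/M$. If $\|\Delta_n\|\le r$ for at most one $n\in T_3$, then accepting $z$ implies $\mathcal F(T_3)$. This event does not depend on $z$.

Otherwise $\|\Delta_n\|\le r$ at two times, one of which we call $n_0$. Then for $0\le n\le N$,
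\begin{equation*}
\big\|\Delta_n-(n-n_0)\ell/k\big\|\le(2N+1)r<\frac1{2M},
\end{equation*}
for some reduced fraction $\ell/k$ with $0\le\ell<k\le N$. Here $k\ge2$, since $z$ is an error. Each triple $(n_0,\ell,k)$ fits at most one candidate, so there are at most $N^3$ candidates of this kind.

For such a candidate, consider a time $n\not\equiv n_0\pmod k$. The target lies in $b_{z_n}+i/k$ for some $0<i<k$. If $n\in T_3$ and $\hat z=z$, it is missed. If $n\in T_2$ and $i/k=\frac12$, the channel input is $1-x_n(z)$. If $n\in T_2$ and $i/k\ne\frac12$, then $i/k$ is at least $\frac1{2N}$ away from both $0$ and $\frac12$, and the target is missed. So the input equals $1-x_n(z)$ throughout one test set $U$ of $z$: a parity class if $k=2$, and the set indexed by $(k,n_0\bmod k)$ if $k\ge3$. This set does not depend on the noise in $T$, and accepting $z$ implies both $|U|\ge\phi N-N^{2/3}$ and $\mathcal F(U)$.

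The error probability of a round is therefore at most $N^3+1$ times the right side of \eqref{eq:flip}. The expected number of rounds is $1+o(1)$. Letting $\eta\downarrow0$ and $\beta\downarrow2R/C(p_0)$, and using the continuity of the claimed formula in $R$, proves Theorem~\ref{thm:adaptive}.

\section{Conclusions and Further Research}\label{sec:conc}
We studied the best error exponent for locating a target on a circle under measurement dependent noise. An unknown velocity has two effects: it doubles the effective rate, and it caps the reliability through aliasing. These two effects describe the tradeoff completely for adaptive search, and for non-adaptive search under constant noise $p\ge0.28$. For every noise function we also found both non-adaptive zero-rate exponents, and the non-adaptive exponent above a critical rate for a known velocity.

Three non-adaptive cases remain open. The first is a known velocity with $0<R<R_c$, which for constant noise is the classical problem of the low-rate reliability of the BSC. The second is an unknown velocity with constant noise $p<0.28$, at rates between the flat part and the range where random coding is known to be tight. The third is an unknown velocity with non-constant noise, at positive rates outside Theorem~\ref{thm:unknown}(b). Near the maximal rate, our bounds then differ by the gap between the i.i.d.\ and the constant composition exponents. Attaining the latter appears to require queries that every trajectory hits nearly equally often, while still forming a good code of positive rate. We do not know whether such queries exist.

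\end{document}
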